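# The asymptotic number of reduced ordered binary decision diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(n,k)$ be the number of Boolean functions in $k$ variables whose reduced ordered binary decision diagram (ROBDD) has $n$ decision nodes. We determine the growth of $N(n,k)$ over the whole range of sizes. Put $D=k-\log_2n-\log_2\log_2n-\log^*n$. We prove that $N(n,k)^{1/n}\sim 4nD/(e\pi^2)$ whenever $n$ and $D$ tend to infinity. For $n\ge k^{6/5}$ we sharpen this to an estimate whose error amounts to changing $k$ by a constant. For $n\le k^{5/4}$, which includes diagrams of linear size, we obtain an asymptotic equivalent of $N(n,k)$ itself. Near the maximal size, $\log N(n,k)$ is asymptotically a broken line. We also find the limit shape of a uniform ROBDD of given size: as $D$ grows, its nodes spread evenly over $D$ layers, and its width follows a sine arch of height $n/\pi$.

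## 1 Introduction

Since their introduction by Bryant [1], ROBDDs have become a standard representation of Boolean functions in verification and in combinatorial search [9, 13]. For a fixed order of the variables a function has exactly one ROBDD. The number of its decision nodes, called its size, is thus a complexity measure of the function.

The basic enumerative question is to estimate the number $N(n,k)$ of functions in $k$ variables of size $n$, for $n$ up to the maximal size $M_k=\Theta(2^k/k)$. Its logarithm is the number of bits needed to store such a diagram. A companion question is to describe a typical diagram of size $n$.

**Related work.** The size of a uniformly random function was studied by Wegener [12], by Gröpl, Prömel and Srivastav [8] and by Vuillemin and Béal [11]. These results concern the peak of the distribution, far above the sizes met in practice. Newton and Verna [10] explored the distribution experimentally.

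Clément and Genitrini [2, 3] computed it exactly. Their layer-by-layer algorithm [3] takes time polynomial in $n$ and $k$, and they ask whether their specification can be treated by analytic combinatorics. Describing each node by its variable and its children gives the classical bound $N(n,k)\le (Cnk)^n$. To our knowledge, the exponential growth rate was not known even for $n=k$.

The closest earlier result is Knuth's observation [9] that the ROBDDs with *exactly one node per variable* are counted by the median Genocchi numbers. We build on it. Asymptotic estimates are also known for compacted binary trees [5], which have neither variables nor layers.

**Main results.** Let $\log^*n$ be the number of applications of $\ln$ needed to bring $n$ down to at most $1$, and put
$$D=\max\{1,\;k-\log_2n-\log_2\log_2n-\log^*n\}.$$
Three estimates, with overlapping ranges, describe the distribution.

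1. For $k^{1/3}\le n\le k^{5/4}$ and $p=n/k$, Theorem 9 gives
$$N(n,k)\sim c(p)\,n^{3-2p}\Big(\frac{4nk}{e\pi^2}\Big)^n,$$
where $c$ is a positive function defined by two explicit limits. Smaller sizes are elementary.
2. For $n\ge k^{6/5}$, Theorem 7 gives
$$N(n,k)=\Big(\frac{4n}{e\pi^2}\big(D-(2-\log_2e)\ln D+O(1)\big)\Big)^n .$$
3. When $D$ is bounded, the last formula is only an upper bound. This case lies in the range $n\ge2^k/k^2$, where Theorem 13 gives an asymptotic equivalent of $\log N(n,k)$.

In particular, $\log_2N(n,k)=n\log_2(nD)-(2.745\ldots+o(1))\,n$ when $n,D\to\infty$. Theorem 14 gives the limit shape.

Like [3], we cut the diagram horizontally. We record the distinct nodes hit by the cut edges instead of the edges themselves, and this gives a formula without signs. The coding by weighted paths follows the classical method of histories [6, 7]. The probabilistic tools are Poissonization, exponential tilting and the inequalities of Chernoff, Hoeffding and Bernstein.

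**Organization of the paper.** Section 2 describes diagrams with one node per variable. Section 3 expresses $N(n,k)$ as an expectation over these diagrams. Section 4 proves the uniform estimate and Section 5 the asymptotic equivalent. Section 6 treats the largest sizes and the limit shape.

## 2 Preliminaries

All implied constants are absolute. We write $(x)_r=x(x-1)\cdots(x-r+1)$ and $x_+=\max(x,0)$.

### 2.1 Diagrams and profiles

**Definition 1 (ROBDD).** An ROBDD of size $n\ge1$ is a rooted directed acyclic graph with two terminals $\bot,\top$ and $n$ decision nodes, all reachable from the root. Each decision node carries one of the variables $x_1,\dots,x_k$ and has an ordered pair of distinct children. Indices increase along every path, and no two nodes carrying the same variable have the same pair of children.

The nodes carrying $x_i$ form *layer* $i$. The sequence $[r_1,\dots,r_k]$ of layer sizes is the *profile*, and we write $t_i=r_1+\dots+r_i$. By canonicity [1], $N(n,k)$ is the number of ROBDDs of size $n$.

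**Definition 2 (Ranked diagram).** A ranked diagram of size $n$ is a sequence of nodes $v_1,\dots,v_n,\bot,\top$ in which each $v_t$ has an ordered pair of distinct children located after it, and each of $v_2,\dots,v_n$ has a parent.

Ranked diagrams are the ROBDDs with profile $[1,\dots,1]$. Let $G_n$ be their number.

**Fact** (Knuth [9]; Dumont and Zeng [4]). *The numbers $G_n=2,8,56,608,\dots$ are median Genocchi numbers. In terms of the secant numbers $E_{2j}=1,1,5,61,\dots$, they satisfy*
$$4^{n+1}G_n=\sum_{j=0}^{n+1}\binom{n+1}{j}(2j+1)E_{2j}.$$

Since $E_{2j}\sim2^{2j+2}(2j)!/\pi^{2j+1}$, the last term dominates, and
$$G_n\sim\frac{4\,(2n+3)!}{\pi^{2n+3}},\qquad \frac{G_n}{n!}\sim\frac{32\sqrt2}{\pi^3}\,n^3\Big(\frac{4n}{e\pi^2}\Big)^n.\tag{1}$$

### 2.2 Combinatorial description

We read a ranked diagram from the top, the node $v_t$ being read at step $t$. After step $t$, a node is *pending* if it is an unread child of one of $v_1,\dots,v_t$. Terminals may be pending, and initially only the root is pending. The number $m_t$ of pending nodes is the *width*.

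A child of $v_t$ is *old* if it was pending before step $t$, and *new* otherwise. The *word* of the diagram is the resulting sequence of $2n$ letters. It determines the widths, because $m_t-m_{t-1}+1$ is the number of new children of $v_t$.

**Lemma 3 (Diagrams with a given word).** *The words that occur are those with $m_0=1$, $m_n=2$ and $m_t\ge2$ for $t\ge1$. Each is the word of exactly*
$$2\prod_{t=1}^n\frac{m_{t-1}!}{(m_t-2)!}=\prod_{t=1}^nm_t(m_t-1)\tag{2}$$
*ranked diagrams.*

*Proof.* The conditions are necessary, since every node has two distinct children. Name the pending nodes in order of discovery. At step $t$ we choose $v_t$ among the $m_{t-1}$ pending nodes, and then its $o$ old children among the others. This gives $m_{t-1}(m_{t-1}-1)_o=m_{t-1}!/(m_t-2)!$ choices. Finally we decide which of the two remaining nodes is $\bot$. These choices encode the diagram bijectively. ∎

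We call (2) the *weight* of the word. Let $\mathbf Q$ be the law of the word of a uniform ranked diagram. Every word satisfies $m_t\le\min(t+1,\,n-t+2)$. Reversing steps $2,\dots,n$ and exchanging the two letters preserves the weight and exchanges $m_t$ with $m_{n+1-t}$. Put
$$\bar m(x)=\frac n\pi\sin\frac{\pi x}{n},\qquad \mu_t=\min(t,n-t).$$

**Lemma 4 (Typical widths).** *Let $n$ be large and $\Lambda\ge\ln^2n$. With $\mathbf Q$-probability at least $1-e^{-\Lambda}$, we have $m_t=\bar m(t)+O\big(\sqrt{\Lambda(\mu_t+1)}\big)$ for all $t$.*

*Proof.* Let $\omega=\pi/(n+2)$. Under an auxiliary law $\mathbf Q'$, start from $m_1=2$ and let each letter of step $t\in\{2,\dots,n\}$ be new independently with probability $q_t=\cos^2(\omega t/2)$. With $\theta_t=2\ln\cot(\omega t/2)$, a word $w$ has probability
$$\mathbf Q'(w)=\prod_{t=2}^n\frac{\sin^2\omega t}{4}\,e^{\theta_t(m_t-m_{t-1})}.$$
Define $z_t$ by $2/z_t=\theta_t-\theta_{t+1}=\int_t^{t+1}2\omega\,dx/\sin\omega x$. Since $\sin x/x$ decreases, $z_t\le(1+1/t)\sin(\omega t)/\omega$. For a word that occurs, summation by parts gives
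$$\sum_{t=2}^n\theta_t(m_t-m_{t-1})=\sum_{t=2}^{n-1}\frac{2m_t}{z_t}+O(\ln n).$$
Using $m(m-1)e^{-2m/z}\le z^2e^{-2}$, we obtain
$$\frac{G_n\mathbf Q(w)}{\mathbf Q'(w)}\le n^{O(1)}\prod_{t=2}^{n-1}\frac{4z_t^2}{e^2\sin^2\omega t}\le n^{O(1)}\Big(\frac{2n}{e\pi}\Big)^{2n}.$$
By (1), $\mathbf Q(w)\le n^{O(1)}\mathbf Q'(w)$.

Under $\mathbf Q'$ the mean of $m_t$ is $2+\sum_{j=2}^t\cos\omega j=\bar m(t)+O(1)$. Hoeffding's inequality and a union bound prove the claim for $t\le(n+1)/2$. Reversal gives the other half. ∎

## 3 A counting formula without signs

A profile with sum $n$ cuts $v_1,\dots,v_n$ into consecutive *blocks*. Fix a word and a block of $r$ nodes, numbered $j=0,\dots,r-1$. Let $m$ be the *initial width* of the block, that is, the width just before it. Let $o_j$ be the number of old children of node $j$, and put
$$\nu_j=\sum_{l<j}(2-o_l),\qquad m^{(j)}=m-j+\nu_j,\qquad a_j=m-r+\nu_j .$$
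The *ratio* of the block is $R=0$ if $r>m$, and otherwise
$$R=\prod_{j=0}^{r-1}\frac{m-j}{m^{(j)}}\cdot\frac{c_j}{(m^{(j)}-1)_{o_j}},\qquad
c_j=\begin{cases}1&\text{if }o_j=0,\\ a_j&\text{if }o_j=1,\\ (a_j(a_j-1)-j)_+&\text{if }o_j=2.\end{cases}\tag{3}$$

**Proposition 5 (Counting formula).** *Let $p>0$. Draw a word from $\mathbf Q$ and, independently, Poisson variables $r_1,\dots,r_k$ of mean $p$, themselves independent. When $t_k=n$, let $R_i$ be the ratio of block $i$. Then*
$$N(n,k)=G_n\,p^{-n}e^{pk}\,Z,\qquad Z=\mathbf E\Big[\prod_{i=1}^kR_i\,;\ t_k=n\Big].\tag{4}$$

**Example.** Take $n=3$. A profile with three nonempty blocks has all ratios equal to $1$. If the nonempty blocks have sizes $1,2$, only the word with widths $2,3,2$ contributes. It has weight $24$ and ratio $1/6$. The other profiles contribute nothing. Hence $N(3,k)=56\binom k3+\frac{24}{6\cdot2!}\binom k2$. This gives $62$ and $236$ for $k=3$ and $k=4$, as in [3].

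*Proof of Proposition 5.* Call a block of a ranked diagram *valid* if no edge joins two of its nodes and no two of its nodes have the same pair of children. If all blocks are valid, labelling block $i$ with $x_i$ gives an ROBDD. An ROBDD has no nontrivial automorphism, so each one with this profile is obtained $\prod r_i!$ times.

The nodes of a valid block are all pending when the block begins, so they can be chosen in $(m)_r$ ways. The old children of node $j$ lie among the $a_j$ pending nodes outside the block. If both children are old, the $j$ pairs already used in the block must be avoided. This leaves $c_j$ choices.

Comparing with the proof of Lemma 3, we see that any prescribed set of blocks is valid in a fraction of the diagrams with the given word equal to the product of their ratios. Therefore
$$N(n,k)=G_n\sum_{r_1+\dots+r_k=n}\frac{\mathbf E_{\mathbf Q}\prod_iR_i}{\prod_ir_i!},$$
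which is (4). ∎

Two special cases will be needed. The first is a block with $t$ nodes above it, when the first $t+r$ nodes have only new children. The second is a block with $t$ decision nodes below it, when the last $t+r$ decision nodes have only old children. Their ratios are
$$R^{\rm top}(t,r)=\frac{(t+1)_r\;t!}{(t+r)!},\qquad
R^{\rm bot}(t,r)=\frac{\big((t+2)(t+1)\big)_r\;t!\,(t+1)!}{(t+r)!\,(t+r+1)!}.\tag{5}$$

**Lemma 6 (Bounds on the ratio).** *Consider a block of size $r$ and initial width $m$, followed by $s$ nodes, terminals included.*

1. *We have $0\le R\le1$. Moreover $R=1$ if $r\le1$, and $R=0$ if $r>m$ or $r>s(s-1)$.*
2. *If $t$ decision nodes lie above the block, or $t$ decision nodes lie below it, then*
$$R\le u(t,r):=\exp\Big(-\frac{r(r-1)}{t+r+2}\Big).$$
3. *If $r\le m/8$, then $\ln R=-r(r-1)/m+O(r^3/m^2)$.*
4. *If $r\ge4s$, then $R\le(2s/r)^{r/2}$.*

*Proof.* Item 1 holds because $R$ is the probability that the block is valid.

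In (3), the first factor of index $j$ is $1-\nu_j/m^{(j)}$. The second is at most
$$\Big(\frac{a_j}{m^{(j)}-1}\Big)^{o_j}=\Big(1-\frac{r-1-j}{m^{(j)}-1}\Big)^{o_j}.$$
Whatever the word, we have the identity
$$\sum_j\big(\nu_j+o_j(r-1-j)\big)=\sum_j2(r-1-j)=r(r-1).$$
Item 2 follows, since $m^{(j)}\le t+r+2$. If $r\le m/8$, the logarithm of the product of the two factors is $-(\nu_j+o_j(r-1-j))/m+O(r^2/m^2)$. This gives item 3.

For item 4 we may assume $r\le m$. The width after the block is at most $s$. Hence $a_j\le s$, and at most $s$ nodes of the block have a new child. So at least $r/4$ indices $j<r/2$ have $o_j=2$, and each of them contributes a factor at most $(2s/r)^2$. ∎

## 4 Uniform asymptotic estimate

We now state the main result of the paper.

**Theorem 7 (Number of ROBDDs).** *Let $\kappa=D-(2-\log_2e)\ln D$. Uniformly over all $n\ge2$ and $k\ge1$ with $n\ge k^{6/5}$,*
$$N(n,k)=\frac{G_n}{n!}\,\big(\kappa+O(1)\big)^n.$$
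*In particular, as soon as $D$ exceeds an absolute constant,*
$$\ln N(n,k)=n\ln\frac{4n\kappa}{e\pi^2}+O\Big(\frac nD\Big).$$

**Remark.** The number $\kappa$ is an effective number of variables. About $\log_2n$ layers are lost at the top, where the width can at most double. About $\log_2\log_2n$ are lost at the bottom, where few functions exist. Another $\log^*n$ are lost just above those, because a layer much larger than everything below it has a very small ratio.

We may assume that $n$ and $D$ exceed large constants. Indeed, if $n$ is bounded then so is $k$. If $n$ is large and $D$ is small, only the upper bound is at issue, and it follows by increasing $k$ until $D$ reaches the required constant.

Set $p=n/\kappa$, so that $n^{1/6}\le p\le n$, and put $\ell=\log_2p+\log_2\log_2p+\log^*p$. Then
$$k-\ell=D+\log_2\kappa+O(1)=\kappa+2\ln\kappa+O(1).\tag{6}$$
By (4), (6) and $\ln n=O(p)$, it suffices to prove
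$$Z=\exp\big(-p(\ell+2\ln\kappa)+O(p)\big).\tag{7}$$
Let $\xi_0=p$ and $\xi_{j+1}=\ln\xi_j$. Let $J$ be the last index with $\xi_J\ge1000$, so that $J=\log^*p+O(1)$.

### 4.1 Upper bound

**Lemma 8 (A supermartingale).** *Let $p\ge2$ and $\Phi(t)=(t+100p)^{p-1}$. If $r$ is Poisson of mean $p$, then $\mathbf E[u(t,r)\Phi(t+r)]\le\Phi(t)$ for all $t\ge0$.*

*Proof.* Put $y=t+20p$, $\gamma(r)=r(r-1)/(y+r)$ and $\theta=(p-1)/(y+80p)$. Then $u(t,r)\le e^{-\gamma(r)}$ and $\Phi(t+r)\le e^{\theta r}\Phi(t)$. The function $\gamma$ is convex, and both $\theta$ and $\gamma'(p)=1-y(y+1)/(y+p)^2$ lie in $[0,2p/(y+p)]$.

Replacing $\gamma$ by its tangent at $p$, and using $e^x-1\le x+x^2$ for $|x|\le1$, we get
$$\ln\mathbf E\,e^{\theta r-\gamma(r)}\le p\theta-\gamma(p)+p\big(\theta-\gamma'(p)\big)^2\le-\frac{79p^2(p-1)}{(y+p)(y+80p)}+\frac{4p^3}{(y+p)^2}.$$
This is negative, because $y+80p\le5(y+p)$. ∎

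Fix a word $w$, and let $Z_w$ be the expectation in (4) given $w$. The *top group* is the shortest initial segment of layers containing at least $n/4$ nodes. The *bottom group* is the shortest final segment with this property.

If $\prod R_i>0$ then $r_i\le t_{i-1}+1$, so the top group has fewer than $n/2+1$ nodes. Each layer of the bottom group has fewer than $n/4$ nodes below it. Hence the two groups are disjoint.

We bound the ratios outside the groups by $1$. Inside each group we use the bounds of Lemma 6 that involve only the sizes in that group. This gives $Z_w\le A_{\rm top}A_{\rm bot}$. Each factor is the expected product of these bounds along a Poisson sequence stopped when its sum reaches $n/4$.

By Lemma 8 and optional stopping, once $t$ nodes of a group have been placed, the rest of the group contributes at most
$$\frac{\Phi(t)}{\Phi(n/4)}\le e^t\Big(\frac{400}\kappa\Big)^{p-1}=e^{t-p\ln\kappa+O(p)}.\tag{8}$$
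We also use the Chernoff bound $\mathbf P(r\le x)\le e^{-p}(ep/x)^x$ for $0<x\le p$.

*Top group.* Let $h=\lfloor\log_2p\rfloor$. For $i\le h$ we must have $r_i\le2^{i-1}$, and then $t_h\le p$. This event has probability at most $e^{-hp+O(p)}$, since $\sum_{i\le h}2^{i-1}\ln(ep/2^{i-1})=O(p)$. By (8),
$$A_{\rm top}\le e^{-p(h+\ln\kappa)+O(p)}.$$

*Bottom group.* Read the layers upwards. Let $s_j$ be the number of nodes in the lowest $j$ layers, terminals included. By Lemma 6(1) we may assume $s_j\le2^{2^j}$. Let $h'$ be maximal with $2^{2^{h'}}\le\sqrt p$. The lowest $h'$ layers have size at most $\sqrt p$, which has probability at most $e^{-h'p+O(p)}$.

Put $b_j=\sqrt{\xi_j}$, so that $s_{h'}\le p/b_0$ and $\sum_{j\le J}\ln(eb_j)/b_j=O(1)$. For each $j\le J$, the probability that moreover $s_{h'+l}\le p/b_l$ for all $l\le j$ is therefore at most $e^{-(h'+j)p+O(p)}$.

Suppose that this condition first fails at an index $j\le J$. Layer $h'+j$ then has size $r\ge p/(2b_j)$, and it lies above $s\le p/b_{j-1}$ nodes. Since $b_{j-1}=e^{b_j^2/2}$, we have $r/(2s)\ge e^{b_j^2/3}$. Lemma 6(4) and the inequality $b_j\ge28(J-j+1)$ give
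$$e^r R\le e^r(2s/r)^{r/2}\le e^{r-rb_j^2/6}\le e^{-pb_j/14}\le e^{-2p(J-j+1)}.$$
Apply (8) after the failing layer, or after layer $h'+J$ if no layer fails. Summing over $j$ gives
$$A_{\rm bot}\le e^{-p(h'+J+\ln\kappa)+O(p)}.$$

Since $h+h'+J=\ell+O(1)$, we have proved, for every word $w$,
$$Z_w\le\exp\big(-p(\ell+2\ln\kappa)+O(p)\big).\tag{9}$$

### 4.2 Lower bound

We restrict the expectation (4) to suitable words and profiles.

*Words.* By Lemma 4, with probability at least $1/2$,
$$m_t\ge\bar m(t)-O(\sqrt{\mu_t}\ln n)\ge\mu_t/2\qquad\text{whenever }\mu_t\ge p.\tag{10}$$
For such a word, replace each $m_t$ by $\max\{m_t,\min(t+1,\,n-t+2,\,\lceil130p\rceil)\}$. The new widths are those of a word that differs from the old one only in its first and last $O(p)$ steps. This map does not decrease weights, and each image has $e^{O(p)}$ preimages.

The set $\mathcal W$ of images therefore satisfies $\mathbf Q(\mathcal W)\ge e^{-O(p)}$. Its words satisfy (10). Their first $129p$ nodes have only new children and their last $129p$ nodes only old children, so (5) applies there. Fix a word in $\mathcal W$.

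*Top layers.* Give the first layers the sizes $1,2,\dots,2^{H-1}$, where $64p\le2^H<128p$. Each has $r=t+1$, so its ratio is $r!(r-1)!/(2r-1)!\ge4^{-r}$. Also $p^r/r!\ge64^{-r}$. With their Poisson probabilities, these layers contribute at least $e^{-Hp-O(p)}$.

*Bottom layers.* Put $y_j=\lceil p/\xi_j^2\rceil$ for $1\le j\le J$, and $y_{J+1}=\lceil64p\rceil$. Let the numbers $s_j$ run through $2,4,16,256,\dots$ as long as they are below $y_1$, and then through $y_1,\dots,y_{J+1}$. This uses $H'=\log_2\log_2p+\log^*p+O(1)$ layers.

Each of these layers leads from $s$ to $s'=s+r\le s^2$, with $r\le65p$. By (5),
$$\frac{p^r}{r!}R^{\rm bot}\ge\binom{s(s-1)}r\Big(\frac p{s'^2}\Big)^r\ge\Big(\frac{s^2}{130\,s'^2}\Big)^r.$$
We claim that $\sum s'\ln(s'/s)=O(p)$. The layers up to $y_1$ contribute $O(y_1\ln p)=O(p)$. For $2\le j\le J$, the layer ending at $y_j$ contributes $O(y_j\ln\xi_{j-1})=O(p/\xi_j)$, and $\sum_{j\le J}1/\xi_j=O(1)$. The last layer contributes $O(p)$, since $\xi_J$ is bounded. So the bottom layers contribute at least $e^{-H'p-O(p)}$.

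*Middle layers.* By (6), there remain $k'=\kappa+O(\ln\kappa)$ layers for $n'=n-O(p)$ nodes. Their sizes sum to $n'$ with probability at least
$$n^{-1}\exp\big(-O(p^2\ln^2\kappa/n)\big)=e^{-O(p)}.$$
Given this event the sizes are multinomial. By the Chernoff bound, with probability at least $1/2$ they are all at most $\hat p=(1+n^{-1/20})n'/k'$. Here $\hat p\le2p$ and $\hat p\ln\kappa=p\ln\kappa+O(p)$.

In the middle we have $m_t\ge\mu_t/2\ge31p$, so Lemma 6(3) applies. The width varies by $O(p)$ within a block. Summing over the middle steps and using (10), we find
$$-\sum_i\ln R_i\le\sum_t\Big(\frac{\hat p}{m_t}+O\Big(\frac{p^2}{m_t^2}\Big)\Big)\le\hat p\sum_t\frac1{\bar m(t)}+O(p)=2p\ln\kappa+O(p).$$

Since $H+H'=\ell+O(1)$, the product of all these contributions matches (9). This proves (7) and Theorem 7. ∎

## 5 Asymptotic equivalent for small diagrams

For smaller diagrams, each of the two ends contributes a function of $p=n/k$ alone. For independent Poisson variables $r_1,r_2,\dots$ of mean $p$, put
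$$S_i^{\rm top}=\mathbf E\prod_{j\le i}R^{\rm top}(t_{j-1},r_j),\qquad S_i^{\rm bot}=\mathbf E\prod_{j\le i}R^{\rm bot}(t_{j-1},r_j).$$
By (5) these are finite sums. If $F_i$ denotes the $i$-th iterate of $z\mapsto z+z^2$, then
$$S_i^{\rm top}=e^{-pi}\sum_t\frac{p^t}{t!}[z^{t+1}]F_i(z),\qquad
S_i^{\rm bot}=e^{-pi}\sum_{r_1,\dots,r_i}\frac{p^{t_i}}{t_i!\,(t_i+1)!}\prod_{j\le i}\binom{(t_{j-1}+2)(t_{j-1}+1)}{r_j}.$$

**Theorem 9 (Asymptotic equivalent).** *For every $p>0$, the limits*
$$\rho(p)=\lim_{i\to\infty}(pi)^pS_i^{\rm top},\qquad\beta(p)=\lim_{i\to\infty}(pi)^pS_i^{\rm bot}$$
*exist and are positive and finite. As $n\to\infty$, uniformly for $k^{1/3}\le n\le k^{5/4}$ and with $p=n/k$,*
$$N(n,k)\sim\frac{32\sqrt2}{\pi^3}\,\rho(p)\beta(p)\Big(\frac\pi2\Big)^{2p}n^{3-2p}\Big(\frac{4nk}{e\pi^2}\Big)^n.$$

**Remark.** Formula (4) can be written
$$N(n,k)=\frac{G_nk^n}{n!}\,P,\qquad P=\mathbf E\Big[\prod_iR_i\Bigm|t_k=n\Big].\tag{11}$$
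If $n<k^{1/3}$ and $k\to\infty$, all blocks have size at most $1$ with conditional probability $1-o(1)$. In that range we simply have $P\to1$.

The proof of Theorem 9 uses three lemmas. In the first two, $i_0$ is an integer, $T=pi_0$ is large, and
$$T^{-4}\le p\le T^{0.31},\qquad\Lambda=(1+p)T^{0.01}.\tag{12}$$
Thus $\Lambda^3/T=O(T^{-0.04})$.

**Lemma 10 (Inner layers).** *Let $i_0\le i_1\le T^2/p$. Let $f$ be $1$-Lipschitz on $[T,pi_1]$, with $x/2\le f(x)\le x$. With probability at least $1-e^{-\Lambda}$, the Poisson sizes have the following two properties.*

1. *We have $t_i=pi+O(\sqrt{\Lambda pi})$ for $i_0\le i\le i_1$.*
2. *Whenever blocks of sizes $r_i$, $i_0<i\le i_1$, have initial widths $f(pi)+O(\sqrt{\Lambda pi})$, their ratios satisfy*
$$\sum_{i_0<i\le i_1}\ln R_i=-p\int_T^{pi_1}\frac{dx}{f(x)}+O(T^{-0.02}).$$

*Proof.* There are at most $T^6$ indices. By Chernoff bounds, item 1 and the inequalities $r_i\le\Lambda$ all hold outside an event of probability $T^{O(1)}e^{-2\Lambda}$. They imply $\sum_{i>i_0}r_i(pi)^{-a}=O(T^{1-a})$ for $a=3/2$ and $a=2$. Lemma 6(3) then gives
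$$\sum_i\ln R_i=-\sum_i\frac{r_i(r_i-1)}{f(pi)}+O\Big(\frac{\Lambda^{3/2}}{\sqrt T}+\frac{\Lambda^2}T\Big).$$

On this event the summands equal $Y_i=\min(r_i(r_i-1),\Lambda^2)/f(pi)$. These variables are independent and bounded by $2\Lambda^2/T$. The variance of $r_i(r_i-1)$ is $4p^3+2p^2$, and truncation does not increase it. Hence $\sum\operatorname{Var}Y_i=O(\Lambda^2/T)$.

By Bernstein's inequality, $\sum Y_i$ is within $O(\sqrt{\Lambda^3/T})$ of its mean, except with probability $e^{-2\Lambda}$. Truncation changes the mean by at most $T^{O(1)}e^{-\Lambda}$. Without truncation the mean is $\sum p^2/f(pi)=p\int_T^{pi_1}dx/f(x)+O(p^2/T)$. ∎

**Lemma 11 (The two limits).** *The limits $\rho(p)$ and $\beta(p)$ exist in $(0,\infty)$. Under (12), both $S_{i_0}^{\rm top}$ and $S_{i_0}^{\rm bot}$ are at least $\exp(-O((1+p)\ln^3T))$, and*
$$T^pS_{i_0}^{\rm top}=\rho(p)\big(1+O(T^{-0.02})\big),\qquad T^pS_{i_0}^{\rm bot}=\beta(p)\big(1+O(T^{-0.02})\big).$$

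*Proof.* Write $S_i$ for either sequence. Block $i$ has initial width $t_{i-1}+1$ in the first case and $t_i+2$ in the second.

For the lower bound, let $L=\lceil(1+p)\ln^2T\rceil$. Prescribe $r_i=\max(1,\lfloor t_{i-1}/8\rfloor)$ until $t_i\ge8L$. This takes $O(\ln T)$ blocks of total size $O(L)$, so it has probability at least $e^{-O(L\ln T)}$. By items 1 and 3 of Lemma 6, the product of their ratios is at least $e^{-O(L)}$.

With probability at least $1/2$, the remaining blocks up to index $i_0$ all have size at most $L$ and have total size at most $5T$. The product of their ratios is then at least $\exp(-O(L\sum r_i/t_{i-1}))\ge e^{-O(L\ln T)}$. This proves the lower bound.

Now apply Lemma 10 with $f(x)=x$ and $i_0\le i_1\le2i_0$. Since all ratios are at most $1$,
$$S_{i_1}=(i_0/i_1)^p\big(1+O(T^{-0.02})\big)S_{i_0}+O(e^{-\Lambda}).$$
By the lower bound, the last term is absorbed in the relative error. Conditions (12) persist when $i_0$ is doubled, and the relative errors along $i_0,2i_0,4i_0,\dots$ sum to $O(T^{-0.02})$. So $\ln((pi)^pS_i)$ converges at the stated rate. For any fixed $p>0$, conditions (12) hold once $i_0$ is large. ∎

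**Lemma 12 (Outer layers).** *Let $T=o(n^{2/3})$. Fix some initial blocks of total size $T_1$ and some final blocks of total size $T_2$, with $1\le T_1,T_2\le2T$. The $\mathbf Q$-expectation of the product of their ratios is*
$$\big(1+O(T^3/n^2)\big)\prod_{\text{initial}}R^{\rm top}\prod_{\text{final}}R^{\rm bot}.$$

*Proof.* Split the coding of Lemma 3 after steps $T_1$ and $n-T_2$. The number of ranked diagrams in which the given blocks are valid is
$$\sum_{m=2}^{T_1+1}\ \sum_{m'=2}^{T_2+2}U(m)\,W(m,m')\,V(m').\tag{13}$$
Here $m,m'$ are the widths at the two cuts, and $U,W,V$ count the choices, letters included, in the three parts. By telescoping,
$$W(m,m')=\frac{(m-2)!}{m'!}\,\widetilde W(m,m'),\qquad\widetilde W(m,m')=\sum\prod_{t=T_1}^{n-T_2}m_t(m_t-1),$$
the last sum being over the middle words that lead from $m$ to $m'$ with all widths at least $2$.

Take $m\ge3$ and a middle word starting from $m-1$. Its width at time $\lfloor n/8\rfloor$ is at most $n/8+1$, and it stays positive. So the steps in $(n/8,n/2]$ contain at least $n/5$ new letters. Turn one of them into an old letter, and start from $m$ instead.

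This raises the first $I\ge n/9$ widths by one and leaves the others unchanged. Since the original widths satisfy $m_{T_1+i}\le m-1+i$, the weight is multiplied by at least
$$\prod_{i=0}^{I-1}\frac{m+i}{m+i-2}\ge\Big(\frac n{9m}\Big)^2.$$
Each resulting word arises at most $n$ times. Hence $\widetilde W(m-1,m')\le O(m^2/n^2)\,\widetilde W(m,m')$. Reversal gives the same inequality in $m'$. Consequently
$$W(m-1,m')\le O(T/n^2)\,W(m,m'),\qquad W(m,m'-1)\le O(T^3/n^2)\,W(m,m').$$

Next, a width $T_1+1-d$ at the first cut means that there are $d$ old letters among the first $2T_1$. Each old child has at most $T_1+1$ choices. Each factor $(m)_r$, which counts the choices of the nodes of a block, is largest when all letters are new. Thus
$$U(T_1+1-d)\le\big(2T_1(T_1+1)\big)^d\,U(T_1+1).$$

Finally $V(m')\le V(T_2+2)$. Indeed, a completion is determined by the graph on the last $T_2+2$ nodes together with the positions of the pending nodes. There are at most $(T_2+2)!$ choices of positions, and when $m'=T_2+2$ all of them are allowed for every graph with valid blocks.

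So (13) equals $1+O(T^3/n^2)$ times its term with $m=T_1+1$ and $m'=T_2+2$. The same argument with blocks of size one applies to $G_n$. The quotient of the two dominant terms is the product of the ratios (5). ∎

*Proof of Theorem 9.* We have $n^{-2}\le p\le n^{1/5}$. Take $i_0=\lceil n^{0.65}/p\rceil$. Then $T\sim n^{0.65}$, conditions (12) hold, $\Lambda T=o(n)$ and $T^3=o(n^2)$. Call the first $i_0$ and the last $i_0$ layers *outer*, and the others *inner*.

Apply Lemma 10 with $f=\bar m$ to the first $\lfloor k/2\rfloor$ layers, and again to the last $\lceil k/2\rceil$ layers read upwards. Apply Lemma 4 with the same $\Lambda$. Conditioning on $t_k=n$ multiplies probabilities by $O(\sqrt n)$.

Outside an event of conditional probability $O(\sqrt n\,e^{-\Lambda})$, the outer layers at the two ends therefore have total sizes $T_1,T_2=T+O(\sqrt{\Lambda T})$. Moreover the product of the inner ratios is $(1+o(1))\Gamma$, where
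$$\Gamma=\exp\Big(-p\int_T^{n-T}\frac{dx}{\bar m(x)}\Big)=\Big(\tan\frac{\pi T}{2n}\Big)^{2p}\sim\Big(\frac{\pi T}{2n}\Big)^{2p}.$$

For such $T_1,T_2$, the conditional law of the outer sizes has density
$$\frac{\mathbf P\big(\mathrm{Poisson}(n-2T)=n-T_1-T_2\big)}{\mathbf P\big(\mathrm{Poisson}(n)=n\big)}=1+o(1)$$
with respect to their unconditional law, because $\Lambda T=o(n)$. Averaging over the word with Lemma 12, we get
$$P=(1+o(1))\,\Gamma\,S_{i_0}^{\rm top}S_{i_0}^{\rm bot}+O(\sqrt n\,e^{-\Lambda}).$$
By Lemma 11 the main term is $e^{-o(\Lambda)}$, and
$$P\sim\rho(p)\beta(p)\Big(\frac\pi{2n}\Big)^{2p}.$$
Formulas (11) and (1) complete the proof. ∎

The proof shows in particular that $P\ge\exp(-n^{1/4})$ for large $n\le k^{5/4}$, a range in which $D\sim k$. Together with Theorem 7, this gives $N(n,k)^{1/n}\sim4nD/(e\pi^2)$ whenever $n,D\to\infty$.

## 6 Largest sizes and typical shape

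### 6.1 Sizes close to the maximum

**Theorem 13 (Largest sizes).** *Let $k$ be large, and let $g$ be the largest integer with $2^{2^g}\le2^k/k^3$. Put $\alpha=2^{g+1}/k$ and $B=2^{k-g-1}$. Uniformly for $2^k/k^2\le n\le M_k$,*
$$\log_2N(n,k)=k\min(n,B)+(\alpha-1)\,k\,(n-B)_++O(n\log k).$$

Here $1-o(1)<\alpha<2$ and $M_k=O(B)$, so the main term has order $nk$.

*Proof.* In this proof layers are numbered from the bottom. Layer $j$ has at most $\min(2^{k-j},\,2^{2^j}-2^{2^{j-1}})$ nodes, a number we call its *capacity*. Call the layers $j\ge g+2$ *high*. They contain $n_1\le\min(n,B)$ nodes in total.

*Upper bound.* A layer that is not high is a set of functions of $g+1$ variables, and there are $2^{\alpha k}$ such functions. A high layer is a set of pairs of nodes, and there are at most $4^k$ pairs. There are $2^{O(k^2)}$ profiles, and each satisfies $\prod r_j!\ge n!/k^n$. Hence
$$\log_2N(n,k)\le\max_{n_1\le\min(n,B)}\big(\alpha k(n-n_1)+2kn_1\big)-kn+O(n\log k),$$
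which is the required bound.

*Choice of a profile.* Fill layers $1,\dots,g$ to capacity. They contain at most $2^k/k^3=O(n/k)$ nodes. For an integer $1\le x\le B/2$, put $r_{g+2}=x$ and $r_{j+1}=\lceil r_j/2\rceil$ until the value $1$ is reached, and leave the higher layers empty. Then $n_1=2x+O(k)$.

Let $y_0=\lceil2^{k-1}/k^3\rceil$. Take the largest $x$ for which the total size is at most $n$ when $r_{g+1}=y_0$. Then choose $r_{g+1}=y\ge y_0$ so that the total size is exactly $n$.

If $x<B/2$, then $y=y_0+O(k)$ and $x\ge n/3$. If $x=B/2$, all other layers are at capacity, so $n\le M_k$ forces $y$ to respect its capacity. In both cases
$$y\le\min\big(2x,\ 2^{2^{g+1}}-2^{2^g}\big),\qquad n_1=\min(n,B)+O(n/k),\qquad y=(n-B)_++O(n/k).$$
Moreover, each layer below the root has at most twice the size of the next one.

*Lower bound.* We fill the layers upwards, so that each one gives a parent to every node of the previous one. The full layers $1,\dots,g$ do so.

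Consider a later layer of size $r$, with $s$ nodes below it and $r'\le2r$ nodes in the previous layer. Group these $r'$ nodes into $d=\lceil r'/2\rceil$ ordered pairs, adding $\bot$ if $r'$ is odd. This can be done in $(2d)!/d!\ge d!$ ways. Then add any $r-d$ other pairs. Each layer is obtained at most $2^r$ times, so there are at least
$$2^{-r}\,d!\binom{s(s-1)-d}{r-d}\ge2^{-r}\,d!\,\Big(\frac{s(s-1)}r\Big)^{r-d}$$
choices.

For layer $g+1$ we have $s(s-1)\ge2^{\alpha k-1}$ and $d=O(n/k)$. The binary logarithm of the number of choices is thus at least $(\alpha-1)ky-O(n)$.

For a high layer, $s\ge y_0$ gives $\log_2(s(s-1)/r)\ge k-O(\log k)$. Distinguishing whether $d\ge2^k/k^4$ or not, we also have $\log_2d!\ge d(k-O(\log k))-O(n/k)$. The high layers together therefore contribute at least $kn_1-O(n\log k)$. Adding the two contributions proves the theorem. ∎

### 6.2 Shape of a random ROBDD

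For a Boolean function, let $w_i$ be the number of distinct subfunctions obtained by assigning values to $x_1,\dots,x_i$. In our notation $w_i=m_{t_i}$.

**Theorem 14 (Limit shape).** *Let $D\to\infty$ with $n\ge k^{1/3}$, and draw a function uniformly among the $N(n,k)$ functions of size $n$. Let $\tau_i$ be the point of $[0,1]$ nearest to $(i-\log_2n)/D$. Then, in probability,*
$$\max_{0\le i\le k}\Big(\Big|\frac{t_i}n-\tau_i\Big|+\Big|\frac{w_i}n-\frac{\sin\pi\tau_i}\pi\Big|\Big)\longrightarrow0.$$

*Proof.* Order each layer uniformly at random. The word and the profile then have the law used in Proposition 5, weighted by $Z^{-1}\mathbf 1_{\{t_k=n\}}\prod R_i$. It suffices to prove that $m_t=\bar m(t)+o(n)$ and $t_i=n\tau_i+o(n)$ uniformly, with probability tending to one.

Suppose first that $n\ge k^{6/5}$, and use the notation of Section 4. By (7) and (9), the word has density at most $e^{O(p)}$ with respect to $\mathbf Q$. Lemma 4, with $\Lambda$ a large multiple of $p$, gives $m_t=\bar m(t)+O(n/\sqrt\kappa)$.

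For the profile, Section 4.1 shows that the first $h$ and the last $h'+J$ layers alone contribute at most $e^{-p\ell+O(p)}$. By (7), the sizes of the other $\kappa+O(\ln\kappa)$ layers have density at most $e^{O(p\ln\kappa)}$ with respect to independent Poisson variables.

By Chernoff bounds, with probability tending to one all their partial sums are within $O(n\sqrt{\ln\kappa/\kappa})$ of the Poisson means. In particular these layers contain $n-o(n)$ nodes. Since $h=\log_2n+O(\ln D)$ and $\kappa\sim D$, we obtain $t_i=n\tau_i+o(n)$.

Suppose now that $n<k^{6/5}$. Then $\tau_i=i/k+o(1)$. The word and the profile have density at most $1/P\le\exp(n^{1/4})$ with respect to the product of $\mathbf Q$ and the multinomial law. Lemma 4 with $\Lambda=n^{1/3}$, and Hoeffding's inequality for the $t_i$, finish the proof. ∎

## 7 Conclusion

We have determined the growth of the number of ROBDDs for all sizes, and the shape of a typical diagram when $D$ is large. The precision depends on the range. The asymptotic equivalent is proved only for $n\le k^{5/4}$, and this exponent comes from our error estimates. For larger sizes the bounded term in Theorem 7 remains to be identified. The doubling of the top layers suggests that it oscillates.

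The method rests on a path coding of the diagrams with one node per variable, and on a block ratio whose leading term depends only on the width. It would be natural to look for the same two properties in other ordered diagrams, such as multivalued ones.
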